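\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prob}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title{Rational Approximation of Exponential Polynomials:\\
Roth's Theorem without Epsilon for Real Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
Solutions of linear differential equations satisfy an analogue of Roth's theorem, and it is an old question whether the $\varepsilon$ in this theorem can be removed. We show that it can for every exponential polynomial with real frequencies, and for every $E$-function whose Borel singularities lie on a line through the origin. For such a function $f$, not a polynomial, and polynomials $p,q$ of degree at most $d$, not both zero, $qf-p$ has at most $2d+C(1+R)$ zeroes in the disc $|z|\le R$.
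}

\tableofcontents

\section{Introduction}

In Diophantine approximation one often needs to know that an auxiliary function does not vanish much more than linear algebra forces it to. The simplest instance concerns one irrational power series $f\in\C[[z]]$. For each $d$ there are polynomials $p,q$ of degree at most $d$, not both zero, with $\ord_0(qf-p)\ge 2d+1$. If $f$ satisfies a linear differential equation over $\C(z)$, then a theorem of D.~and G.~Chudnovsky \cite{cc} and of Osgood \cite{osgood} states that all such pairs satisfy
\begin{equation}\label{e:roth}
\ord_0(qf-p)\le (2+\varepsilon)d+C(f,\varepsilon)
\end{equation}
for every $\varepsilon>0$. This is the functional analogue of Roth's theorem.

\begin{prob}\label{p:main}
Does \eqref{e:roth} hold with $\varepsilon=0$?
\end{prob}

An equivalent question is whether the partial quotients in the continued fraction of $f(1/x)$ have bounded degree, or whether the blocks on the diagonal of the Pad\'e table of $f$ have bounded size. The problem is associated with Gonchar and the Chudnovskys, and is most often stated for algebraic functions (see \cite{ay2}). Among entire functions, we know of no answer in the literature even for $e^z+e^{\sqrt2z}$.

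The aim of this article is to solve Problem~\ref{p:main} for exponential polynomials with real frequencies. We obtain it from a stronger statement, which we call ``Condition Z'', for zeroes.

\begin{quote}
(Z) There is a constant $C$, depending only on $f$, with the following property. If $p,q\in\C[z]$ have degree at most $d$ and are not both zero, then for every $R\ge0$ the function $qf-p$ has at most $2d+C(1+R)$ zeroes in $|z|\le R$, counted with multiplicity.
\end{quote}

\begin{theorem}\label{t:exp}
Let $f(z)=\sum_{j=1}^r P_j(z)e^{\mu_jz}$, where $P_j\in\C[z]$ and the $\mu_j$ lie on a real line through $0$. If $f$ is not a polynomial, then $f$ satisfies {\rm (Z)}. In particular, \eqref{e:roth} holds with $\varepsilon=0$.
\end{theorem}

No condition is placed on the coefficients, or on the signs and ratios of the frequencies. Trigonometric polynomials are included. For the next statement, recall that the Borel transform of $f$ is $B(\lambda)=\sum_{k\ge0} f^{(k)}(0)\lambda^{-k-1}$, and that $f$ is an $E$-function (in the strict sense) if $B$ is a $G$-function of $1/\lambda$.

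\begin{theorem}\label{t:E}
Let $f$ be an $E$-function that is not a polynomial. Suppose that $B$ continues analytically along every path that avoids some finite subset of a real line through $0$. Then $f$ satisfies {\rm (Z)}.
\end{theorem}

An example is the sum of Bessel functions $J_0(z)+J_0(\sqrt2z)$. The paper has three parts.

\begin{itemize}
\item We reduce both theorems to a statement about the growth of $f$, in which no differential equation appears.
\item We prove that (Z) follows from the existence of a suitable piecewise harmonic weight. The proof counts the mass of a family of subharmonic functions, and needs no asymptotic formula for Pad\'e approximants.
\item We construct the weight. If the frequencies have one sign, it is given by a formula. If they have both signs, we obtain it by solving a conformal welding problem.
\end{itemize}

We do not solve Problem~\ref{p:main} for arbitrary complex frequencies. The obstacle is described in \S\ref{s:discussion}.

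\section{Reduction to Two Growth Conditions}

We say that a function $f$ has \emph{growth $\mu$} on an unbounded set if, for some real $\alpha$ and $\beta$,
\[ |f(z)|\asymp |z|^\alpha(\log|z|)^\beta e^{\mu\Re z} \]
for all large $z$ in the set. For an open half-plane we ask for this only on each closed subsector. Consider the following conditions on an entire function $f$, which we call ``Condition O'', for one-sided, and ``Condition T'', for two-sided.

\begin{quote}
(O) There are real numbers $A$ and $0\le\mu_1<\dots<\mu_r$, with $\mu_r>0$, such that $f$ has growth $\mu_r$ in the right half-plane and is $O(|z|^A)$ for large $z$ with $\Re z\le0$. Moreover, for large $z$ in the double sector $|\Re z|<2|\Im z|$ we have $f=f_1+\dots+f_r$, where $f_j$ is holomorphic and $O(|z|^Ae^{\mu_j\Re z})$, and $f_r$ has growth $\mu_r$.
\end{quote}

\begin{quote}
(T) There are $a,b>0$ such that $f$ has growth $a$ in the right half-plane, $f$ has growth $-b$ in the left half-plane, and
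$\log|f(z)|\le\max(a\Re z,-b\Re z)+o(|z|)$.
\end{quote}

\begin{theorem}\label{t:main}
Each of {\rm (O)} and {\rm (T)} implies {\rm (Z)}.
\end{theorem}

Theorem~\ref{t:exp} follows at once. Condition (Z) is unchanged when $z$ is multiplied by a nonzero constant, so we may assume that the $P_j$ are nonzero, that $\mu_1<\dots<\mu_r$, and that $\mu_r>0$. Then (O) holds if $\mu_1\ge0$, and (T) holds if $\mu_1<0$.

\begin{proof}[Proof of Theorem~\ref{t:E}, assuming Theorem~\ref{t:main}]
By the theorems of Chudnovsky and Katz, a $G$-function satisfies a Fuchsian equation with rational exponents (see \cite[\S3]{andre}). Hence every branch of $B$ has polynomial growth at $\infty$, and near any $\mu\in\C$ it is a finite sum of terms $(\lambda-\mu)^e\log^k(\lambda-\mu)$, with $e$ rational, multiplied by holomorphic functions. We use nothing else about $E$-functions, so we may rotate $z$ and assume that the line is $\R$.

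Let $I$ be the smallest real interval off which $B$ is holomorphic, and let $\mu_1<\dots<\mu_r$ be the points of the given finite set that lie in $I$. Then $I=[\mu_1,\mu_r]$. Since $f$ is not a polynomial, $I\ne\{0\}$. Replacing $z$ by $-z$ if necessary, we assume $\mu_r>0$. In the formula
\[ f(z)=\frac1{2\pi i}\oint B(\lambda)e^{\lambda z}\,d\lambda, \]
take the contour at distance $1/|z|$ from $I$. This gives $|f(z)|\ll|z|^A\max(e^{\mu_1\Re z},e^{\mu_r\Re z})$ for $|z|\ge1$. As $B$ is singular at $\mu_r$, Watson's lemma for loop integrals gives $f(z)\sim c\,z^\alpha(\log z)^\beta e^{\mu_rz}$ in closed subsectors of the right half-plane, with $c\ne0$ and $\alpha,\beta$ real. The same applies to $\mu_1$ and the left half-plane. Thus (T) holds if $\mu_1<0$.

If $\mu_1\ge0$, it remains to decompose $f$. For $z$ in the upper half of the double sector, $e^{\lambda z}$ decays as $\lambda$ moves vertically upward. Continue $B$ from the lower half-plane to the plane cut along the rays $\mu_j+i[0,\infty)$, and deform the contour into loops around these rays. Let $f_j$ be the integral over the $j$th loop. The two estimates just used give the bound on $f_j$ and the growth of $f_r$. The lower half of the double sector is treated with downward cuts. Thus (O) holds.
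\end{proof}

\begin{remark}
Condition (T) also holds for $\int_{-b}^a\phi(x)e^{xz}\,dx$ whenever $\phi$ is continuous and nonzero at both endpoints. Such a function need not satisfy any differential equation.
\end{remark}

\section{The Theorems of Tijdeman, Kolchin, and Stahl}

To place our method, we recall three earlier approaches. The first regards $qf-p$ as an exponential polynomial in its own right. Tijdeman \cite{tijdeman} proved that an exponential polynomial with $N$ coefficients, and frequencies of modulus at most $\Delta$, has at most $3(N-1)+4R\Delta$ zeroes in a disc of radius $R$. At a single point the bound is $N-1$. If $f$ has $r$ nonzero frequencies then $N=(r+1)d+O(1)$, because these bounds ignore the fact that one polynomial $q$ multiplies every exponential.

The second approach is differential algebra. Kolchin \cite{kolchin} proved an analogue of Liouville's theorem, which gives $\varepsilon=0$ when $f$ satisfies a Riccati equation, and asked for an analogue of Roth's theorem. The proofs of \eqref{e:roth} use Wronskians whose size grows as $\varepsilon\to0$. Other algebraic methods give $\varepsilon=0$ in special cases: see Arms and Edrei \cite{ae} for totally positive sequences, which covers $\cos z$, and Zannier \cite{zannier} for a finer result on square roots of polynomials.

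The third approach is potential theory. Stahl \cite{stahl} described the Pad\'e approximants of functions with branch points by means of arcs across which a certain potential is symmetric, and Gonchar and Rakhmanov \cite{gr} extended this symmetry to varying weights. Aptekarev and Yattselev \cite{ay} obtained strong asymptotics for branch points in generic position, and applied them to Problem~\ref{p:main} for algebraic functions \cite{ay2}.

We follow the third approach. The symmetry in Definition~\ref{d:weight} is that of Stahl and Gonchar--Rakhmanov, and the correction in Lemma~\ref{l:T} is the usual Szeg\H{o} function. We use Airy functions at the ends of the arcs as in the steepest descent analysis of \cite{dkmvz}. The arc in \S\ref{s:one} is the classical limit curve for the poles of the diagonal Pad\'e approximants of $e^z$ \cite{sv}. Proving an inequality of Roth type by counting the mass of subharmonic functions is in the spirit of Eremenko and Sodin \cite{es}.

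\section{Proof Strategy}\label{s:strategy}

Let $n$ be a large integer, which will be half the number of zeroes of $qf-p$. We work in the variable $w=n/z$ and write
\[ F(w)=f(n/w),\qquad h_\mu(w)=\mu\Re(1/w). \]
Functions such as $F$ depend on $n$. Their domains and all implied constants are independent of $n$, and estimates are asserted for $n$ large. The letter $c$ denotes a positive constant.

\begin{definition}\label{d:weight}
Let $\Gamma\subset\C^*$ be the union of one or two disjoint compact arcs, each of which is reversed by complex conjugation. To each arc attach a real number $\mu$, and write $h=h_\mu$ near that arc. A \emph{weight} is a continuous function $t\colon\C\to\R$, independent of $n$, with the following properties.
\begin{itemize}
\item The function $t$ is harmonic off $\Gamma$, and $t+2\log|w|$ is harmonic at $\infty$.
\item Near an interior point of an arc, $t=h-|u|$, where $u$ is harmonic, has nonzero gradient, and vanishes exactly on $\Gamma$.
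\item At an endpoint there is a holomorphic coordinate $\zeta$ in which $\Gamma=\{\zeta\le0\}$ and $t=h+\frac43\Re\zeta^{3/2}$, with the principal branch.
\end{itemize}
\end{definition}

Near an endpoint, the three arcs $\zeta^3\le0$ bound three open sectors. We have $t>h$ on $S_0=\{|\arg\zeta|<\pi/3\}$, and $t<h$ on the two sectors $S_1,S_2$ adjacent to $\Gamma$. Let $S_{jk}$ be the union of $S_j$, $S_k$ and the open arc between them.

\begin{definition}
A holomorphic function $y$, depending on $n$, is \emph{negligible} at $w_0$ if $|y|\le e^{n(t(w_0)-c)}$ on a neighborhood of $w_0$. A \emph{target} on an open set is given by an open cover and a holomorphic function on each member of the cover, such that any two of these functions differ by a negligible function at each point where both are defined. A holomorphic function \emph{represents} the target at a point if it differs negligibly there from these functions.
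\end{definition}

The idea is to pass from the target $F$ near $z=0$ to the target $0$ near $z=\infty$. We call the precise requirement ``Condition W'', for weight.

\begin{quote}
(W) There are a weight $t$, a finite set $V\subset\PP$, and a target on $\C\setminus(\Gamma\cup V)$. The set $V$ contains $0$, $\infty$ and the endpoints of $\Gamma$, and no other point of $\Gamma$. For each arc there is a real number $c_n=O(\log n)$, and we write $H=nh+c_n$ near that arc. The following hold.
\begin{enumerate}
\item[(W1)] Near $\infty$ the target is represented by $F$.
\item[(W2)] Near an interior point of an arc, the target is represented by $F$ on one side and by $0$ on the other, and $\log|F|=H+O(1)$.
\item[(W3)] Near an endpoint there is a holomorphic $\rho$ with $\log|\rho|=H+O(1)$. The target is represented by $F$ on $S_{01}$ and by $F-\rho$ on $S_{02}$, and $F-\rho$ is negligible at the nearby interior points of the arc.
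\item[(W4)] If $w_0$ is any other point of $V$, then a punctured disc around $w_0$ is a finite union of open sectors with vertex $w_0$. On the $k$th sector the target is represented by a function $y_k$. For some $A$, each $|w-w_0|^Ay_k$ is bounded when $n$ is fixed, and on the overlaps
\[ |y_k-y_l|\le \bigl(n/|w-w_0|\bigr)^A\exp\bigl(nt(w)-cn|w-w_0|^2\bigr). \]
\end{enumerate}
\end{quote}

We prove Theorem~\ref{t:main} by establishing the implications
\[ \text{(W)}\Longrightarrow\text{(Z)},\qquad \text{(O)}\Longrightarrow\text{(W)},\qquad \text{(T)}\Longrightarrow\text{(W)}, \]
in that order. In the second we first rescale $z$, which does not affect (Z).

\section{Proof of the Zero Estimate}

\begin{theorem}\label{t:wz}
{\rm (W)} $\Longrightarrow$ {\rm (Z)}.
\end{theorem}

We begin by correcting $nt$ to account for the numbers $c_n$.

\begin{lemma}\label{l:T}
There are a bounded harmonic function $s$ on $\PP\setminus\Gamma$, independent of $n$, and real numbers $L,L'=O(\log n)$ such that $T=nt+Ls+L'$ has the following properties. Near an interior point of an arc, the restrictions of $T$ to the two sides extend to harmonic functions $T_1,T_2$ with $T_1+T_2=2H$. Near an endpoint,
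\[ T-H=\Re\bigl(\tfrac43n\zeta^{3/2}+L\,\nu\,\zeta^{1/2}\bigr), \]
where $\nu$ is holomorphic and independent of $n$.
\end{lemma}

\begin{proof}
For one arc take $s=0$, $L=0$ and $L'=c_n$. For two arcs $\Gamma_\pm$, let $\Theta$ be the monic quartic whose roots are the endpoints. The form $dw/\sqrt\Theta$ is holomorphic on $\PP\setminus\Gamma$. By symmetry its period around $\Gamma_+$ is purely imaginary, so $s=\Re\int_\infty^w dw/\sqrt\Theta$ is single-valued. It has the same value $s_\pm$ at the two ends of $\Gamma_\pm$, and near an end $s=s_\pm+\Re(\nu\zeta^{1/2})$. The continuations of $s$ from the two sides of $\Gamma_\pm$ have opposite differentials, so their sum is the constant $2s_\pm$.

If $s_+=s_-$, then $|s-s_+|$ would be continuous and subharmonic on $\PP$, hence constant, which it is not. We can therefore choose $L,L'$ so that $Ls_\pm+L'$ is the number $c_n$ attached to $\Gamma_\pm$.
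\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wz}]
Suppose that $qf-p$ has $2n$ zeroes $z_1,\dots,z_{2n}$ in $|z|\le R$. We must show that $n-d\ll1+R$. We may assume that $n\ge d$, and that $n$ is larger than a suitable constant times $1+R$. The polynomials
\[ P(w)=w^np(n/w),\qquad Q(w)=w^nq(n/w) \]
are divisible by $w^{n-d}$. No implied constant below depends on $p$, $q$ or $R$.

We define a subharmonic \emph{model} near each point of $\C\setminus V$. Near a point off $\Gamma$, choose a representative $y$ of the target and take
\begin{equation}\label{e:model}
\max\bigl(\log|Q|+T/2,\ \log|Qy-P|-T/2\bigr).
\end{equation}
Changing $y$ by $O(e^T)$ changes \eqref{e:model} by $O(1)$. In particular, the choice of representative matters only up to $O(1)$. Near an interior point of an arc, let $T_1$ come from the side where the target is $F$, and take
\begin{equation}\label{e:edge}
\max\bigl(\log|QF-P|-T_1/2,\ \log|P|-T_2/2\bigr).
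\end{equation}

A \emph{chart} is a subharmonic function $\varphi\not\equiv-\infty$ on a connected open set $U\subset\PP$ which, near each point of $U\setminus V$, differs from the model at that point by $O(1+R)$. We claim that every point of $\PP$ lies in a chart. There are five cases.

\medskip\noindent\emph{Points outside $\Gamma\cup V$.} The function \eqref{e:model} is a chart.

\medskip\noindent\emph{Interior points of the arcs.} We check that \eqref{e:edge} is a chart. Near a point on the first side we have $T=T_1\le T_2$, and (W2) gives
\[ \log|Q|+T_1/2=\log|QF|-T_2/2+O(1). \]
Since $T_1\le T_2$, the triangle inequality lets us replace $P$ by $QF$ in the second term of \eqref{e:edge}, with an error of at most $\log2$. The result is \eqref{e:model} with $y=F$, up to $O(1)$. On the second side we replace $QF-P$ by $QF$ in the same way.

\medskip\noindent\emph{The point $\infty$.} Take \eqref{e:model} with $y=F$, and subtract $\sum_{i=1}^{2n}\log|1-z_iw/n|$ from its second term. Since $T+2n\log|w|$ is harmonic at $\infty$, the two terms differ by harmonic functions from
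\[ \log|q(z)|\qquad\text{and}\qquad\log\Bigl|\frac{q(z)f(z)-p(z)}{\prod_i(z-z_i)}\Bigr|. \]
They are therefore subharmonic on a fixed neighborhood of $w=\infty$. The sum that we subtracted is $O(R)$ on bounded sets.

\medskip\noindent\emph{Endpoints.} Choose the primitive cube root of unity $\omega$ so that $S_k=\{|\arg(\omega^k\zeta)|<\pi/3\}$. Put
\[ \xi=n^{2/3}\Bigl(\zeta+\frac{L\nu}{2n}\Bigr),\qquad A_k(\xi)=\omega^k\Ai(\omega^k\xi),\qquad \sigma_k=\tfrac23\Re(\omega^k\xi)^{3/2}. \]
We use three standard facts about the Airy function \cite[Ch.~11]{olver}. We have $A_0+A_1+A_2=0$. The Wronskian of any two of the $A_k$ is a nonzero constant. Finally, near a point of $S_{jk}$, where $|\xi|\asymp n^{2/3}$ and $\sigma_j+\sigma_k=0$,
\begin{equation}\label{e:airy}
|A_l(\xi)|\ll n^{-1/6}e^{-\sigma_l},\qquad |A_l'(\xi)|\ll n^{1/6}e^{-\sigma_l}\qquad(l=j,k).
\end{equation}
The holomorphic functions
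\[ X_0=Q\rho,\qquad X_1=P-QF,\qquad X_2=Q(F-\rho)-P \]
also have sum zero. Hence
\[ Y=X_jA_k(\xi)-X_kA_j(\xi),\qquad \widetilde Y=X_jA_k'(\xi)-X_kA_j'(\xi) \]
are, up to sign, independent of the pair $j\ne k$. Define the subharmonic function
\[ \varphi=\log\max\bigl(n^{1/6}|Y|,\ n^{-1/6}|\widetilde Y|\bigr)-H/2. \]
For $l=j,k$, the function $X_l$ is a constant multiple of $YA_l'-\widetilde YA_l$. Applying \eqref{e:airy} in both directions, we find near each point of $S_{jk}$ that
\begin{equation}\label{e:tip}
\varphi=\max\bigl(\log|X_j|+\sigma_j,\ \log|X_k|+\sigma_k\bigr)-H/2+O(1).
\end{equation}
Lemma~\ref{l:T} and the binomial expansion give $\sigma_0=(T-H)/2+O(L^2/n)$ locally off $\Gamma$. By (W3), formula \eqref{e:tip} therefore agrees with \eqref{e:model} on $S_{01}$ and $S_{02}$.

At the remaining points, which lie on $\Gamma$, we use $S_{12}$. There $\sigma_k=(H-T_k)/2+O(1)$ for $k=1,2$. Since $F-\rho$ is negligible,
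\[ |X_2+P|\le e^{-cn}|X_0|\le e^{-cn}(|X_1|+|X_2|), \]
while $|\sigma_k|\le cn/4$ on a small enough neighborhood. We may thus replace $X_2$ by $P$ in \eqref{e:tip}, which gives \eqref{e:edge}.

\medskip\noindent\emph{The other points $w_0\in V$.} Let $\{\theta_k\}$ be a smooth partition of unity in the variable $\arg(w-w_0)$, subordinate to the sectors of (W4), and let $\tilde y=\sum\theta_ky_k$. On a small disc write $T=\Re\mathcal T$ with $\mathcal T$ holomorphic. As $T=nt+O(\log n)$, there is a constant $A'$ with
\[ |e^{-\mathcal T}\bar\partial\tilde y|\ll\bigl(n/|w-w_0|\bigr)^{A'}e^{-cn|w-w_0|^2}. \]
Fix an integer $M\ge\max(3A',A)$. Then $(w-w_0)^Me^{-\mathcal T}\bar\partial\tilde y$ is bounded uniformly in $n$. Its Cauchy transform over the disc is a uniformly bounded function $v$ with this $\bar\partial$-derivative. The function
\[ y^*=(w-w_0)^M\tilde y-e^{\mathcal T}v \]
is holomorphic and bounded on the punctured disc, so it is holomorphic on the disc. Away from $w_0$, the quotient $y^*/(w-w_0)^M$ differs locally from a representative of the target by $O(e^T)$. Hence
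\begin{equation}\label{e:minor}
\max\bigl(\log|Q|+T/2,\ \log|Qy^*-(w-w_0)^MP|-T/2\bigr)
\end{equation}
is a chart. This proves the claim.

\medskip
Cover $\PP$ by finitely many charts $(U_i,\varphi_i)$, in such a way that each point of $V$ lies only in its own chart. Let $\{\chi_i\}$ be a subordinate smooth partition of unity. The cover and the $\chi_i$ depend only on $f$. The chart at $0$ is \eqref{e:minor}, and $w^{n-d}$ divides $P$ and $Q$, so its Laplacian has mass at least $2\pi(n-d)$ at $0$. Regarding Laplacians as measures on $\PP$, we obtain
\[ 2\pi(n-d)\le\sum_i\int\chi_i\,\Delta\varphi_i=\int\sum_i\varphi_i\,\Delta\chi_i. \]
The support of $\Delta\chi_i$ is a compact subset of $U_i\setminus V$. On the intersection of two such supports, $\varphi_i-\varphi_j=O(1+R)$ almost everywhere. Since $\sum_i\Delta\chi_i=0$, the last integral is $O(1+R)$.
\end{proof}

\section{Construction of the One-Sided Weight}\label{s:one}

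\begin{theorem}\label{t:ow}
If {\rm (O)} holds with $\mu_r=2$, then {\rm (W)} holds.
\end{theorem}

The weight is that of $e^{2z}$. The other frequencies will only add points to $V$.

\begin{proof}
Let $\Omega$ be the plane with the rays $\pm i[1,\infty)$ removed. With principal branches, put
\[ \psi(w)=2\Bigl(\frac{\sqrt{1+w^2}}{w}-\arcsinh w\Bigr),\qquad t_0=h_2-\Re\psi=2\int_0^1\Re\arcsinh(xw)\,dx. \]
Then $t_0$ is harmonic on $\Omega$. The function $\kappa(w)=2\Re(\arcsinh w)/\Re w$ is positive and real-analytic on $\Omega$, and
\[ t_0(w)=k(w)\Re(1/w),\qquad\text{where}\quad k(w)=\int_0^{|w|}x\,\kappa\bigl(xw/|w|\bigr)\,dx. \]
The function $k$ is symmetric about both axes and has positive radial derivative away from $0$. It tends to $\infty$ along non-vertical rays, and $k(ix)=2-2\sqrt{1-x^2}$ for $-1<x<1$.

The set $\{\Re w>0,\ k=2\}$ therefore meets each ray of the right half-plane exactly once. It is bounded, since $\Re\psi\to-\infty$ at infinity in this half-plane. Its only limit points on the imaginary axis are $\pm i$, because $k<2$ between these points and $t_0$ has positive limits from the right beyond them. Let $\Gamma$ be its closure, with $h=h_2$, and define
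\[ t=t_0\quad(\Re w<0),\qquad t=h_2-|\Re\psi|\quad(\Re w>0). \]
Near the open segment $(-i,i)$ both formulas give $t_0$. Across the removed rays $\Re\psi$ continues to $-\Re\psi$, and $\Re\psi<0$ just to their right. So $t$ extends continuously to $\C$ and is harmonic off $\Gamma$. Moreover $t+2\log|w|$ is bounded near $\infty$.

As $\psi'=-2\sqrt{1+w^2}/w^2$ and $\Re\psi(\pm i)=0$, we can write $(\psi-\psi(\pm i))^2=\frac{16}9\zeta^3$ for a coordinate $\zeta$ at $\pm i$. The three arcs $\zeta^3\le0$ are $\Gamma$, its mirror image in the imaginary axis, and the segment $[-i,i]$. Choose $\zeta$ so that $\Gamma=\{\zeta\le0\}$. Since $t-h$ is harmonic off $\Gamma$ and negative beside it, $t-h=\frac43\Re\zeta^{3/2}$. Thus $t$ is a weight.

Let $O$ be the region bounded by $\Gamma$ and $[-i,i]$. Let $V$ consist of $0,\infty,\pm i$ and the points of $(-i,i)$ at which $k$ equals some $\mu_j$. Write $F_j(w)=f_j(n/w)$. We define the target to be $0$ on $O$, to be $F$ outside $\overline O$, and to be
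\[ y=\sum_{\mu_j<k(w_0)}F_j \]
near a point $w_0\in(-i,i)\setminus V$. These choices are compatible. Indeed, near $w_0$ we have $t=k\Re(1/w)$ and $|F_j|\ll n^A\exp(n\mu_j\Re(1/w))$. Hence $y$ is negligible at nearby points with $\Re w>0$, and $F-y$ is negligible at nearby points with $\Re w<0$.

Conditions (W1) and (W2) hold with $c_n=\alpha\log n+\beta\log\log n$. For (W3) take $\rho=F_r$. The exponents $\alpha,\beta$ of $f_r$ are those of $f$, since $f\sim f_r$ in the part of the double sector with $\Re z\ge|\Im z|$. Near $\pm i$ the sector $S_2$ is $O$, and $S_0$ is its mirror image. By Fatou's lemma $\liminf k\ge2$ at $\pm i$. So $F-F_r$ is negligible on $S_2$ and on $\Gamma$, and it represents the target on the segment. It does so on $S_0$ as well, because $F_r$ is negligible there. This proves (W3).

It remains to check (W4). Suppose first that $w_0\in(-i,i)$ and $k(w_0)=\mu_j>0$. The gradient of $k$ at $w_0$ is vertical and nonzero, so
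\[ t-h_{\mu_j}=(k-\mu_j)\Re(1/w) \]
is at least $c|w-w_0|^2$ in two thin sectors around one of the lines of slope $\pm1$ through $w_0$. Cover a small punctured disc by the two half-discs bounded by this line, each enlarged by the thin sectors. The target is represented by $F_1+\dots+F_{j-1}$ on the half facing $0$, and by $F_1+\dots+F_j$ on the other. The difference $F_j$ satisfies the required bound.

At $w_0=0$ we use four sectors. We represent the target by $0$ on $|\arg w|<\pi/3$, by $F$ on $|\arg(-w)|<\pi/3$, and by $y_0=\sum_{\mu_j=0}F_j$ on the two sectors $\pi/4<|\arg w|<3\pi/4$. All these functions are $O((n/|w|)^A)$. On the two overlaps to the right, $t\ge c|w|$. On the two overlaps to the left, $t=O(|w|)$ and $F-y_0=O((n/|w|)^Ae^{-cn/|w|})$. The bound in (W4) follows in both cases.
\end{proof}

\section{Construction of the Two-Sided Weight}\label{s:two}

\begin{theorem}\label{t:tw}
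{\rm (T)} $\Longrightarrow$ {\rm (W)}.
\end{theorem}

This is a consequence of the following statement, which does not involve $f$. By a \emph{polar graph} we mean a curve on which $|w|$ is a positive continuous function of $\arg w$.

\begin{theorem}\label{t:curve}
For all $a,b>0$ there are a closed polar graph $J$ around $0$ and a weight $t$ with two arcs $\Gamma_\pm\subset J$ such that:
\begin{itemize}
\item $\Gamma_+$ lies in $\Re w>0$ and carries $h_a$, while $\Gamma_-$ lies in $\Re w<0$ and carries $h_{-b}$;
\item $t>\max(h_a,h_{-b})$ on $J\setminus\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:tw}]
Let $V$ consist of $0$, $\infty$ and the four endpoints. By (T), the function $F$ is negligible on $J\setminus\Gamma$. So there is a target equal to $0$ inside $J$ and to $F$ outside. Conditions (W1), (W2) and (W4) are immediate. For (W3) take $\rho=F$. Then $F$ is negligible on $S_0$. The part of $J\setminus\Gamma$ near the endpoint lies in $S_0$, so the other two sectors lie on opposite sides of $J$, and we label the outer one $S_1$.
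\end{proof}

To find $t$, we consider its complex gradient $\lambda$ with respect to $1/w$. Across the two arcs, $\lambda$ has to continue to $2a-\lambda$ and to $-2b-\lambda$. These conditions are linear in the inverse function $w(\lambda)$, which we construct first.

\subsection{A Welding Problem}

Let $\HH$ be the upper half-plane, and put $m_1=a$, $m_2=-b$. We consider intervals $I_j=[m_j-e_j,m_j+e_j]$, where $(e_1,e_2)$ lies on the path
\[ \mathcal P=\{(e_1,e_2)\in[0,a]\times[0,b] : e_1=a\text{ or }e_2=b\}. \]
Thus $0$ is an endpoint of at least one of them.

\begin{lemma}\label{l:weld}
There are $(e_1,e_2)\in\mathcal P$ with $e_1,e_2>0$ and a holomorphic map $w\colon\HH\to\HH$, continuous on $\overline\HH$, with the following properties.
\begin{enumerate}
\item[\rm(i)] We have $w(0)=0$ and $w=\lambda/2+O(1)$ at $\infty$. On each interval of $\R\setminus(I_1\cup I_2)$, the function $w$ is real and strictly increasing.
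\item[\rm(ii)] Across the interior of $I_j$, it extends to a holomorphic even function of $\lambda-m_j$. It has positive imaginary part there, and $w''(m_j)\ne0$.
\item[\rm(iii)] The function $\Re w$ is strictly increasing on $[-b,a]$.
\item[\rm(iv)] Near each real zero $x_0$ of $w$ we have $|w(\lambda)|\gg|\lambda-x_0|^{1/2}$ on $\overline\HH$.
\item[\rm(v)] We have $\int_{-b}^a\Re(1/w(x))\,dx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $w$ for every point of $\mathcal P$, and then choose the point so that (v) holds. Write $\{j,j'\}=\{1,2\}$ and $\delta_j(x)=|(x-m_j)^2-e_j^2|^{1/2}$. Consider the system
\begin{equation}\label{e:v}
v_j(x)=\frac{\delta_j(x)}2+\frac1\pi\int_{I_{j'}}\frac{\delta_j(x)}{\delta_j(x)^2+\delta_j(\tau)^2}\,\frac{|\tau-m_j|}{\delta_j(\tau)}\,v_{j'}(\tau)\,d\tau\qquad(x\in I_j).
\end{equation}
For $\tau\in I_{j'}$ we have $\delta_{j'}(\tau)^2/|m_{j'}|\le2|\tau|\le\delta_j(\tau)^2/|m_j|$. Substitute $u=\delta_j(\tau)$ and use
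\[ \frac1\pi\int_0^\infty\frac{\delta\,u^{1/2}}{\delta^2+u^2}\,du=\frac{\delta^{1/2}}{\sqrt2}. \]
This shows that the integral operator in \eqref{e:v} has norm at most $1/\sqrt2$ for the norm $\max_j\sup_{I_j}|v_j|(\delta_j^2/|m_j|)^{-1/4}$. The Neumann series therefore gives a continuous solution, even about $m_j$, with
\begin{equation}\label{e:vbound}
\delta_j/2\le v_j\ll\delta_j^{1/2}\ll|x|^{1/4},
\end{equation}
uniformly on $\mathcal P$. Extend $v_j$ by zero. By dominated convergence each term of the series, and hence $v_j(x)$, is continuous on $\mathcal P$ for fixed $x$. Put
\[ W_j(\lambda)=\frac1\pi\int_{I_j}\frac{v_j(\tau)}{\tau-\lambda}\,d\tau,\qquad W=\frac\lambda2+W_1+W_2. \]
Then $W$ maps $\HH$ to $\HH$, and $W'>0$ on $\R\setminus(I_1\cup I_2)$.

Let $\eta=\lambda-m_j$, and let $D_j=\sqrt{\eta^2-e_j^2}$ be the branch on $\C\setminus I_j$ asymptotic to $\eta$. We claim that
\[ W_j(\lambda)=\frac{D_j-\eta}2+\frac1\pi\int_{I_{j'}}\frac{|\tau-m_j|D_j/\delta_j(\tau)-\eta}{(\tau-m_j)^2-\eta^2}\,v_{j'}(\tau)\,d\tau. \]
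Indeed, the first term and the kernel are holomorphic off $I_j$, since the poles at $\eta=\pm(\tau-m_j)$ cancel. They are real on $\R\setminus I_j$, continuous up to the cut, and zero at $\infty$. Each is thus the Cauchy transform of its imaginary part on $I_j$, and the claim follows from \eqref{e:v}. Now the odd part of $1/(\tau-\lambda)$ as a function of $\eta$ is $\eta/((\tau-m_j)^2-\eta^2)$. Therefore
\begin{equation}\label{e:even}
W(\lambda)=\frac{m_j}2+\frac{W_{j'}(m_j+\eta)+W_{j'}(m_j-\eta)}2+i\,v_j(\lambda)
\end{equation}
near the interior of $I_j$, where $v_j$ is continued analytically by \eqref{e:v}.

By \eqref{e:vbound} and \eqref{e:even}, the boundary values of $W_1+W_2$ are bounded, are continuous away from the endpoints, and have one-sided limits at the endpoints. As $W_1+W_2$ is in the Hardy space $H^2$, it is their Poisson integral and so is bounded. By Lindel\"of's theorem the one-sided limits agree. Hence $W$ is continuous on $\overline\HH$, and $W(0)=\frac1\pi\int(v_1+v_2)\,d\tau/\tau$ is real. We set $w=W-W(0)$, so that (i) holds.

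Suppose that $e_1,e_2>0$. Then $W_2''<0$ to the right of $I_2$, and $W_1''>0$ to the left of $I_1$. By \eqref{e:even}, $\Re w$ has negative second derivative inside $I_1$ and positive second derivative inside $I_2$, and it is even about their midpoints. This gives (ii) and (iii).

Next we show that
\begin{equation}\label{e:lower}
|w(x)|\gg|x|^{1/2}\qquad(-b\le x\le a),
\end{equation}
uniformly on $\mathcal P$. By symmetry we may assume $e_1=a$. For $x\ge0$ we use $|w|\ge v_1\ge\delta_1/2$. For $-b<x<0$, other than an endpoint of $I_2$,
\[ (\Re w)'(x)\ge\frac{W_1'(x)-W_1'(-2b-x)}2=\frac1{2\pi}\int_{I_1}\Bigl(\frac1{(\tau-x)^2}-\frac1{(\tau+2b+x)^2}\Bigr)v_1(\tau)\,d\tau. \]
On $I_2$ this is an equality by \eqref{e:even}, and off $I_2$ it follows from $w'\ge W_1'$. The kernel is positive, so we may replace $v_1$ by $\delta_1/2$. The result is a fixed positive function of $x$, which is $\gg|x|^{-1/2}$ near $0$. Integrating gives \eqref{e:lower}.

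The other possible real zeroes of $w$ are $2a$, if $e_1=a$, and $-2b$, if $e_2=b$. On either side of such a zero, $v_j\ge\delta_j/2$ gives $|w|\ge\delta_j/2$. Since $\Im w>0$, the function $\log|w|$ is the Poisson integral of its boundary values. These bounds therefore persist in $\HH$, which proves (iv).

Finally, by \eqref{e:lower} and dominated convergence, the integral in (v) is continuous on $\mathcal P$. At $(a,0)$ we have $w=D_1/2$, which is negative on $[-b,0)$ and purely imaginary on $[0,a]$. So the integral is negative there. In the same way it is positive at $(0,b)$. Hence it vanishes at an interior point of the path $\mathcal P$, and at such a point $e_1,e_2>0$.
\end{proof}

\subsection{The Curve and the Weight}

Fix $w(\lambda)$ as in Lemma~\ref{l:weld}. By (i)--(iii), $\Re w(x)$ has the sign of $x$ except at the zeroes of $w$. The image $\alpha_j=w(I_j)$ is a simple arc from the real axis to the point $w_j=w(m_j)\in\HH$, and
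\begin{equation}\label{e:slits}
\alpha_1\subset\{0\le\Re w\le\Re w_1\},\qquad \alpha_2\subset\{\Re w_2\le\Re w\le0\},\qquad \Re w_2<0<\Re w_1.
\end{equation}
As $x$ runs over $\R$, the point $w(x)$ runs once over $\R$, making one trip up and down each $\alpha_j$. By the argument principle, $w$ maps $\HH$ conformally onto $\HH\setminus(\alpha_1\cup\alpha_2)$. Write $\theta_j=\arg w_j$, so that $0<\theta_1<\pi/2<\theta_2<\pi$. By (iv), the function
\[ g(\lambda)=-\Re\int_a^\lambda\frac{d\tau}{w(\tau)} \]
is continuous on $\overline\HH$. By (v) it vanishes at $a$ and $-b$, and by (ii) it is odd about $m_j$ on $I_j$.

\begin{lemma}\label{l:ell}
The zero set of $g$ in $\overline\HH$ is an arc $\ell^*$ from $a$ to $-b$, and $g>0$ exactly below $\ell^*$. The image $\ell=w(\ell^*)$ is a polar graph over $[\theta_1,\theta_2]$. At the interior points of $\ell^*$,
\begin{equation}\label{e:ell}
\Re(\lambda/w)>\max\bigl(h_a(w),h_{-b}(w)\bigr).
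\end{equation}
\end{lemma}

\begin{proof}
On $\R$ we have $g'=-\Re(1/w)$, so $g$ increases up to $0$ and then decreases. Hence $g>0$ on $(-b,a)$ and $g<0$ on $\R\setminus[-b,a]$. The vertical derivative of $g$ is $\Im(1/w)<0$, and $g\to-\infty$ at $\infty$. So the zero set is the graph of a continuous function on $[-b,a]$, real-analytic and positive in the interior.

We claim that $\Re w'(\lambda)>0$ for $\lambda\in\HH$ with $-b\le\Re\lambda\le a$. Let $x\in[-b,a]$. We first check that
\[ \Re w(x+\tau)\ge\Re w(x-\tau)\qquad(\tau>0). \]
If $x-\tau\le0\le x+\tau$, this holds by the signs. If $0<x-\tau$ and $x+\tau\le a$, it holds by (iii). If $0<x-\tau$ and $x+\tau>a$, then $x-\tau\le2a-x-\tau<a$, and (i)--(iii) give
\[ \Re w(x+\tau)\ge\Re w(2a-x-\tau)\ge\Re w(x-\tau). \]
The case $x+\tau<0$ is symmetric. Now consider the harmonic function $\Re w(\lambda)-\Re w(2x-\bar\lambda)$ on the quadrant $\Re\lambda>x$, $\Im\lambda>0$. It is nonnegative on the horizontal side, zero on the vertical side, and $\Re\lambda-x+o(1)$ at $\infty$. So it is positive inside. By Hopf's lemma its horizontal derivative $2\Re w'$ is positive on the vertical side, which proves the claim.

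Along the interior of $\ell^*$ we can write $d\lambda=iw\,d\sigma$ for a real parameter $\sigma$. Then $d\arg w=\Re w'\,d\sigma$. So $\arg w$ increases strictly with $\sigma$, and $\ell$ is a polar graph. At the point where $\arg w=\theta$,
\[ |w|\Re\frac{\lambda-a}w=\Re\bigl(e^{-i\theta}(\lambda-a)\bigr)=\int|w|\sin(\theta-\arg w)\,d\sigma>0, \]
where the integral is over the part of $\ell^*$ from $a$ to $\lambda$. Integrating over the other part gives $\Re((\lambda+b)/w)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curve}]
By \eqref{e:slits} and Lemma~\ref{l:ell}, the rays $(1,\infty)w_j$ avoid $\alpha_1$, $\alpha_2$ and $\ell$. Their preimages join $a$ and $-b$ to $\infty$. Together with $\ell^*$, they cut $\HH$ into four regions $E_+,E_0,E_-,E_\infty$, the first three of which rest on $[a,\infty)$, $[-b,a]$ and $(-\infty,-b]$. The map $w$ is injective on the closure of each region. The image of $E_\infty$ is the part of the sector $\theta_1<\arg w<\theta_2$ beyond $\ell$. Define functions of $w$ by
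\[ (\Lambda,\gamma)=\begin{cases}(\lambda,\ g(\lambda))&\text{on }w(E_0)\text{ and }w(E_\infty),\\ (2a-\lambda,\ -g(\lambda))&\text{on }w(E_+),\\ (-2b-\lambda,\ -g(\lambda))&\text{on }w(E_-).\end{cases} \]
These formulas agree along $\ell$. They agree along $\alpha_j$ because $w$ is even and $g$ is odd about $m_j$. On the real axis $\Lambda$ is real.

Let $\Omega$ be the plane with the four rays $[1,\infty)w_j$ and $[1,\infty)\bar w_j$ removed. By Morera's theorem and reflection, $\Lambda$ extends holomorphically to $\Omega$, and $\Lambda(0)=0$. Extend $\gamma$ by $\gamma(\bar w)=\gamma(w)$. It is continuous, and $d\gamma=-\Re(d\Lambda/w)$ on $\Omega\setminus\{0\}$. Since $\gamma$ is bounded at $0$, it is harmonic on $\Omega$. So is
\[ t_0=\gamma+\Re(\Lambda/w). \]
We have $dt_0=-\Re(\Lambda\,dw/w^2)$, and $|w|h_\mu$ is constant on rays. Hence
\begin{equation}\label{e:radial}
\frac{\partial}{\partial|w|}\bigl(|w|(t_0-h_\mu)\bigr)=\gamma.
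\end{equation}

Consider the sectors $\Sigma_+=\{|\arg w|\le\theta_1\}$ and $\Sigma_-=\{|\arg(-w)|\le\pi-\theta_2\}$. On their boundary rays we take limits from inside. In these sectors $\gamma=|g|$, which is positive except at $w_j$ and $\bar w_j$, and tends to $\infty$ at infinity. By \eqref{e:radial}, along each ray of $\Sigma_+$ the function $|w|(t_0-h_a)$ increases strictly from $-a\cos(\arg w)<0$ to $+\infty$. It vanishes at $w_1$, where $\gamma=0$ and $\Lambda=a$. Its zero set in $\Sigma_+$ is therefore a polar graph $\Gamma_+$ from $\bar w_1$ to $w_1$, and $t_0-h_a$ has nonzero gradient on the interior of $\Gamma_+$. Define $\Gamma_-\subset\Sigma_-$ in the same way using $h_{-b}$, and set
\[ J=\Gamma_+\cup\ell\cup\Gamma_-\cup\bar\ell,\qquad
t=\begin{cases}h_a-|t_0-h_a|&\text{on }\Sigma_+\setminus\{0\},\\ h_{-b}-|t_0-h_{-b}|&\text{on }\Sigma_-\setminus\{0\},\\ t_0&\text{elsewhere.}\end{cases} \]

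Inside $J$ we have $t=t_0$. On both sides of the rays $(1,\infty)w_j$, and for all large $w\in\HH$, the definitions give $t=g(\lambda)+\Re(\lambda/w)$. Thus $t$ is continuous, and harmonic off $\Gamma_\pm$. Since $\lambda=2w+O(1)$, the function $t+2\log|w|$ is bounded near $\infty$, hence harmonic there. On $\ell$ we have $t=\Re(\lambda/w)$, so \eqref{e:ell} is the required inequality on $J\setminus\Gamma$.

It remains to examine the endpoints. By symmetry it is enough to treat $w_1$. Near $\lambda=a$, the function
\[ \Psi(\lambda)=\frac{\lambda-a}{w(\lambda)}-\int_a^\lambda\frac{d\tau}{w(\tau)} \]
is odd in $\lambda-a$, and $\Psi'=-(\lambda-a)w'/w^2$. By Lemma~\ref{l:weld}(ii), $\Psi$ vanishes to order exactly $3$, while $w-w_1$ is even and vanishes to order exactly $2$. Hence $\Psi^2=\frac{16}9\zeta^3$ for a holomorphic coordinate $\zeta$ at $w_1$. Near $w_1$ we have $|t-h_a|=|\Re\Psi|$. So $\Gamma_+$ is one of the three arcs $\zeta^3\le0$, and we choose $\zeta$ to make it $\{\zeta\le0\}$. As $t-h_a$ is harmonic off $\Gamma_+$ and negative beside it, it equals $\frac43\Re\zeta^{3/2}$. Thus $t$ is a weight.
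\end{proof}

Theorems~\ref{t:wz}, \ref{t:ow} and~\ref{t:tw} together prove Theorem~\ref{t:main}.

\section{Discussion}\label{s:discussion}

\subsection{Frequencies off the Line}

The two-sided argument uses the size of $F$ only near $J$. Consider the set
\[ K_{a,b}=\{\mu\in\C : \Re(\mu/w)<t(w)\text{ for all }w\in J\}. \]
It is open and convex, and by Theorem~\ref{t:curve} it contains the interval $(-b,a)$. A term $P_j(z)e^{\mu_jz}$ with $\mu_j\in K_{a,b}$ is negligible at every point of $J$. Hence (Z) also holds for every exponential polynomial in which the frequencies $a$ and $-b$ occur and all the others lie in $K_{a,b}$.

\subsection{Arbitrary Frequencies}

For general frequencies, the zeroes of $f$ lie near the rays on which two of the leading exponentials have equal modulus. By (W2), the arcs of a weight must avoid these rays. For real frequencies we arranged this through the monotonicity in Lemma~\ref{l:weld}, which depends on the symmetry under complex conjugation. Without that symmetry we do not know whether a weight exists. The first case left open is the following.

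\begin{question}
Does $e^z+e^{\mu z}$ satisfy (Z) for every non-real $\mu$?
\end{question}

\end{document}
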